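# Positive energy representations of Hilbert loop groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the irreducible smooth positive energy representations of loop groups with values in an infinite-dimensional simple Hilbert–Lie group, for every twist and every central extension. Each of them occurs in a positive energy representation of finitely many free fermions with chemical potentials. They are classified by representations of Hilbert–Lie groups satisfying an explicit level condition, which extends the Pressley–Segal classification to infinite rank. The semibounded ones are those whose Fermi levels can be placed outside the essential spectrum.

## 1. Introduction

Let $K=U_2(H)$, where $H$ is an infinite-dimensional real, complex or quaternionic Hilbert space. Let $G$ be the identity component of the loop group of $K$ twisted by an automorphism $\varphi$. Marquis and Neeb [MN2] pose the problem of determining the irreducible positive energy representations of $G\rtimes\mathbb R$, and solve it within the class of highest weight representations. The best previous results are the following.

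* For compact $K$, all positive energy representations are sums of highest weight representations [PS, JN2].
* Neeb [Ne2] classified the irreducible *semibounded* representations of the seven standard double extensions, for which $\varphi^2=1$. In infinite rank, semiboundedness is much stronger than positive energy.
* For finite order twists and diagonal derivations, Marquis and Neeb [MN1, MN2] decided which of the *highest weight* modules of [Ne1] have positive energy.
* Under suitable hypotheses, a representation generated by ground states is determined by them [NR1, Ni].

We assume no weights, ground states or semiboundedness. The twist may have continuous spectrum, in which case the dynamics fixes no Cartan subalgebra. The main new ingredient is an energy estimate that is uniform in the rank (Proposition 4.2).

The fermionic models of the classical affine algebras are well known [FF]. The idea of finding a chemical potential by extending states from observables to fields goes back to [AHKT].

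## 2. Setting and results

### 2.1 The groups

Every automorphism of $K$ is conjugation by a unitary or antiunitary operator [Ne2, Thm. 1.15]. So the following model covers all twists. Let $T$ be a unitary on an infinite-dimensional complex Hilbert space $\mathsf H$, and put
$$\mathcal K=\{f\in L^2_{\rm loc}(\mathbb R,\mathsf H): f(t+2\pi)=Tf(t)\},\qquad h=-i\tfrac{d}{dt},\qquad z=e^{it}.$$
There are four cases. The last three involve an antiunitary $C$ on $\mathcal K$.

* **(A)** There is no further structure, and conditions involving $C$ are void.
* **(R), (H)** $C$ is the pointwise action of an antiunitary on $\mathsf H$ that commutes with $T$ and has square $+1$, respectively $-1$.
* **(T)** $T=S^2$ with $S$ antiunitary, and $(Cf)(t)=S^{-1}f(t+\pi)$.

Then $G$ is the identity component of the group of smooth $g:\mathbb R\to U_2(\mathsf H)$ that satisfy $g(t+2\pi)=Tg(t)T^{-1}$ and commute with $C$ on $\mathcal K$. Its Lie algebra is $\mathfrak g$, and $\mathbb R$ acts by $\alpha_t=\operatorname{Ad}e^{ith}$. The slanted derivations $\partial_t+\operatorname{ad}a$ of [MN1] with $a$ bounded are included: conjugation by $e^{ta}$ absorbs $a$ into the twist.

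A *positive energy representation* is a smooth projective unitary representation $(\pi,\mathcal H)$ of $G\rtimes\mathbb R$ in which $\mathbb R$ acts by $e^{itH}$ with $H$ bounded below. We normalise $\inf\operatorname{Spec}H=0$. By [JN1], $\pi$ is a smooth unitary representation of $\tilde G\rtimes\mathbb R$ for a central Lie extension $\tilde G$ of $G$. If $\pi$ is factorial, the Borchers–Arveson theorem gives $e^{itH}\in\pi(\tilde G)''$ [NR1, §2.1]. In particular, an irreducible $\pi$ stays irreducible on $\tilde G$.

We have $z^{-1}hz=h+1$ and $ChC^{-1}=-h$. Let $\Lambda$ be the group of isometries of $\mathbb R$ generated by $s\mapsto s+1$ and, if $C$ is present, by $s\mapsto-s$. In the latter case the points $l/2$, $l\in\mathbb Z$, are called *mirrors*. The mirror $l/2$ is *orthogonal* if $(z^lC)^2=1$.

### 2.2 Fermi fields

A *Fermi field* $(\mathcal W,J,h_\mu)$ is a finite direct sum of *flavours* of the following two kinds.

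* A *Dirac flavour* with Fermi level $\mu_a\in\mathbb R$ is $\mathcal K\oplus\overline{\mathcal K}$. The conjugation $J$ exchanges the summands, and $h_\mu=(h-\mu_a)\oplus-\overline{(h-\mu_a)}$. Its *level* is $1$ in cases (A), (H) and $2$ in cases (R), (T).
* A *Majorana flavour* has as Fermi level an orthogonal mirror $\mu_a=l/2$. It is $\mathcal K$ with $J=z^lC$ and $h_\mu=h-\mu_a$. Its level is $1$.

Levels add. Shifting a Fermi level by an integer gives an isomorphic field.

The C\*-algebra $\mathrm{Cl}(\mathcal W)$ is generated by elements $\psi(f)$, linear in $f$, with $\psi(f)^*=\psi(Jf)$ and $\{\psi(f)^*,\psi(f')\}=\langle f,f'\rangle$. The group $G\rtimes\mathbb R$ acts on it through the operators $ge^{ith_\mu}$. A representation $\sigma$ of $\mathrm{Cl}(\mathcal W)$ has *positive energy* if the action of $\mathbb R$ is implemented by a Hamiltonian $\mathbf H\ge0$. If $\sigma$ is irreducible and all of $G\rtimes\mathbb R$ is implemented, the implementers form a projective representation $\Pi_\sigma$.

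### 2.3 Blocks and frames

A *cut set* is a nonempty, locally finite, $\Lambda$-invariant set $\Theta\subset\mathbb R$ containing no mirror. It divides $\mathbb R$ into consecutive intervals $I_m$, whose endpoints we assign $\Lambda$-equivariantly. The *blocks* are $\mathcal K_m=1_{I_m}(h)\mathcal K$. An operator has *degree* $d$ if it maps each $\mathcal K_m$ into $\mathcal K_{m+d}$.

Let $L$ be the identity component of the degree zero subgroup of $G$. It is a finite product of unitary, orthogonal and symplectic Hilbert–Schmidt groups, one for each $\Lambda$-orbit of blocks.

A *frame* is a subspace $\mathcal E=\bigoplus\mathcal E_m$, with $\mathcal E_m\subset\mathcal K_m$ finite-dimensional, that is invariant under $z^{\pm1}$ and $C$. We require that its dimension $n$ per period be at least $9$, and that for each $m$ either $\mathcal E_m=\mathcal K_m$ or $\dim\mathcal E_m\ge2$.

Let $\mathfrak s_{\mathcal E}\subset\mathfrak g_{\mathbb C}$ consist of the finite sums $x$ of homogeneous operators on $\mathcal E$ that commute with $z$, satisfy $Cx^*C^{-1}=-x$, and are pointwise traceless. This is a possibly twisted loop algebra of a classical simple Lie algebra. Its universal central extension $\tilde{\mathfrak s}_{\mathcal E}$ is a derived affine Kac–Moody algebra, with canonical central element $\mathbf c$. Decompose by the sign of the degree:
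$$\tilde{\mathfrak s}=\varinjlim\tilde{\mathfrak s}_{\mathcal E}=\mathfrak n^-\oplus\tilde{\mathfrak l}\oplus\mathfrak n^+ .$$
Our highest weight vectors are killed by $\mathfrak n^-$, which lowers the energy.

The derivative of a positive energy representation lifts uniquely to $\tilde{\mathfrak s}$. By Lemma 3.1, $\mathbf c$ acts by an integer $k\ge0$, the *level*. Level zero representations are trivial on $G$, so we assume $k\geq1$. Let $V_\Theta(\pi)$ be the common kernel of the closed operators representing $\mathfrak n^-$.

**Definition.** A *level $k$ datum* $(\rho,V)$ consists of a smooth projective unitary representation of $L\rtimes\mathbb R$ with Hamiltonian bounded below, and a lift of its derivative to an $\mathbb R$-covariant $*$-representation of $\tilde{\mathfrak l}$ by bounded operators. We require
$$\rho(\mathbf c)=k,\qquad \operatorname{Spec}\rho(\check\beta)\subset\{0,1,2,\dots\}$$
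for every real root $\beta$ of negative degree of every $\tilde{\mathfrak s}_{\mathcal E}$.

### 2.4 Results

**Theorem A.** The irreducible positive energy representations of level $k$ are exactly the irreducible subrepresentations of the smooth representations $\Pi_\sigma$, where $\sigma$ is an irreducible positive energy representation of a Fermi field of level $k$.

**Theorem B.**

1. For every cut set $\Theta$, the map $\pi\mapsto V_\Theta(\pi)$ is a bijection from equivalence classes of factorial level $k$ positive energy representations with $V_\Theta(\pi)\ne0$ to equivalence classes of factorial level $k$ data. It preserves commutants, and hence irreducibility.
2. An irreducible $\pi$ has $V_\Theta(\pi)\neq0$ whenever $\Theta$ avoids the at most $k$ Fermi levels given by Theorem A. If $\Theta\cap\operatorname{Spec}h=\emptyset$, this holds for every irreducible $\pi$.

Thus one cut set classifies all irreducible positive energy representations if $\operatorname{Spec}T\ne\mathbb T$. In general, any $k+1$ disjoint cut sets suffice at level $k$. If $\varphi$ has finite order, one can take $L=(K^\varphi)_0$, with $\mathbb R$ acting trivially.

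A representation is *semibounded* if its self-adjoint generators are uniformly bounded below on a nonempty open subset of $\tilde{\mathfrak g}\rtimes\mathbb R$. Call it *stable* if that subset can be chosen to contain the generator of $\mathbb R$.

**Theorem C.** Let $\mathsf H$ be separable.

1. Every semibounded representation, or its dual, becomes stable after a gauge transformation that multiplies $T$ by an element of $U_2(\mathsf H)$.
2. An irreducible $\pi$ is stable if and only if it occurs in a Fock representation of a Fermi field with no Fermi level in $\operatorname{Spec}_{\rm ess}h$. In that case its datum is norm continuous for a suitable $\Theta$.
3. Irreducible semibounded representations that are nontrivial on $G$ exist if and only if $\operatorname{Spec}T\neq\mathbb T$.

Norm continuous irreducible representations of $L$ are classified by highest weights [NR2, §3]. Two opposite special cases show what else occurs.

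**Corollary D.**

1. Let $\varphi=1$. The irreducible level $k$ positive energy representations correspond bijectively to the irreducible smooth projective representations of $K_0$ in which a long root $\mathfrak{su}(2)$ has only spins $\le k/2$. At every level there are also factor representations of type II.
2. Let $T$ have spectrum $\mathbb T$ and no eigenvalues. The irreducible level $k$ representations with $\ker H\neq0$ correspond bijectively to the isomorphism classes of level $k$ Fermi fields. In cases (A), (R), (H) these are the conjugacy classes of $U(k)$, $O(k)$, $Sp(k)$ respectively.

Part 1 shows that the theory is not of type I. So one cannot expect to replace the data in Theorem B by a list of weights.

## 3. Preliminaries

We use the following known facts.

**(F1)** Consider a smooth projective positive energy representation of a connected twisted loop group with compact simple structure group. On the loop group it is a Hilbert sum of integrable highest weight representations of one level. Their finite vectors are smooth and form a core for the generators. See [PS, Chs. 9, 11], [JN2, §8.1], [GW].

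**(F2)** Let $\pi$ be a smooth unitary representation of a Fréchet–Lie group, covariant for a one-parameter group that is polynomially bounded on the Lie algebra. Then the smooth vectors are dense in the spectral subspace of $H$ for every open set. If $y$ has Arveson spectrum in $A$ and a smooth vector $v$ has spectral support in $B$, then $d\pi(y)v$ has spectral support in $\overline{A+B}$. See [NSZ, §3].

We also use the standard theory of Fock representations and of the spin representation of the restricted orthogonal group [Ar], [PS, Ch. 12].

### 3.1 Restriction to finite rank

Write $T=e^{2\pi iA}$, using the logarithm with values in one period made of whole intervals $I_m$. Multiplication by $e^{-itA}$ identifies $\mathcal K$ with $L^2(S^1,\mathsf H)$, and a frame with some $L^2(S^1,E)$. The union $\mathfrak s=\bigcup\mathfrak s_{\mathcal E}$ then consists of the traceless trigonometric polynomials in $\mathfrak g_{\mathbb C}$ with finite rank coefficients.

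Traceless finite rank operators are dense in the Hilbert–Schmidt operators. So $\mathfrak s$ is dense in $\mathfrak g_{\mathbb C}$, and its degree zero part is dense in $\operatorname{Lie}(L)_{\mathbb C}$. Every frame for one cut set lies in a frame for any other, so $\mathfrak s$ is independent of $\Theta$.

Let $\mathcal L_\lambda$ be the completed integrable $\tilde{\mathfrak s}_{\mathcal E}$-module of highest weight $\lambda$. Let $V_\lambda$ be the finite-dimensional simple $\tilde{\mathfrak l}_{\mathcal E}$-module generated by its highest weight vector.

**Lemma 3.1.** For every positive energy representation and every frame,
$$\mathcal H=\bigoplus_\lambda \mathcal L_\lambda\otimes M_\lambda ,\tag{1}$$
where $\lambda$ runs through the finitely many dominant integral weights of one level.

*Proof.* Let $L_{\mathcal E}\subset L$ be the identity component of the compact subgroup supported on $\mathcal E$. Let $h'$ be the average of $lhl^{-1}$ over $L_{\mathcal E}$. This group fixes no nonzero vector of $\mathcal E_m$ unless $\mathcal E_m=\mathcal K_m$. Hence $h'$ commutes with the projection onto $\mathcal E$. Also $i(h'-h)\in\operatorname{Lie}(L)$.

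So $ih'$ generates a one-parameter subgroup of $G\rtimes\mathbb R$ that acts on the loop group of $\mathfrak s_{\mathcal E}$ by a lift of the rotations. On smooth vectors, which form a core, its Hamiltonian is the average of $\pi(l)H\pi(l)^{-1}$. This is nonnegative, and (F1) applies. ∎

Let $\mathbb F$ be the free group on the skew-adjoint elements of $\tilde{\mathfrak s}$, and define $\mathbb F_{\mathcal E}$ similarly. Exponentiation maps $\mathbb F$ onto a dense subgroup of $G$, and makes $\pi$ a unitary representation of $\mathbb F$.

### 3.2 Fermi seas

Call a representation $\sigma$ of $\mathrm{Cl}(\mathcal W)$ *locally Fock* if the vectors killed by $\psi(1_{(-\infty,-r)}(h_\mu)\mathcal W)$, for some $r$, are dense. Positive energy representations are locally Fock.

A frame determines a subspace $\mathcal W_{\mathcal E}\subset\mathcal W$. On $\mathrm{Cl}(\mathcal W_{\mathcal E})$, a locally Fock $\sigma$ is a sum of Fock representations. Normal ordered bilinears therefore give a representation $\Gamma_\sigma$ of $\tilde{\mathfrak s}$, and of $\mathbb F$, of the form (1). For $g\in\mathbb F_{\mathcal E}$, the unitary $\Gamma_\sigma(g)$ lies in $\sigma(\mathrm{Cl}(\mathcal W_{\mathcal E}))''$ and implements $g$.

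Choose an orthonormal basis $(e_j)_{j\in\mathbb Z}$ of $\mathcal E$, listed block by block, such that $ze_j=e_{j+n}$ and $C$ reverses the order up to phases. Then $\Lambda$ acts on the indices, and each mirror has a position in $\frac12\mathbb Z$.

A *sea at $p$* for one flavour is a nonzero vector killed by $\psi(e_j)$ for $j<p$ and by $\psi(e_j)^*$ for $j>p$. For a Dirac flavour, $p\in\frac12+\mathbb Z$. For a Majorana flavour, $p$ is the position of its mirror. If that position is $j+\frac12$, we also allow the *flipped* sea, in which the roles of $e_j$ and $e_{j+1}$ are exchanged.

**Lemma 3.2.** The level of $\Gamma_\sigma$ is the level of the field. For every dominant integral $\lambda$ of level $k$ there are flavours of total level $k$, and a type of sea for each, such that every joint sea is a highest weight vector of weight $\lambda$.

*Proof.* Let $[j\to j']$ be the sum of the images of the matrix unit $e_j\mapsto e_{j'}$ under the group generated by $\operatorname{Ad}z$ and $x\mapsto -Cx^*C^{-1}$. Up to scalars, the Chevalley generators $f_i$ are the elements $[j\to j+1]$, one for each $\Lambda$-orbit of points $j+\frac12$. There is one exception. If $j+\frac12$ is an orthogonal mirror, this element vanishes and is replaced by $[j-1\to j+1]$.

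The *spin nodes* at an orthogonal mirror $p$ are $[p\to p+1]$ if $p\in\mathbb Z$. They are $[j-1\to j+1]$ and $[j+1\to j+2]$ if $p=j+\frac12$.

A sea $\Omega$ is a weight vector killed by all $f_i^*$. Its $i$-th label is the largest $r$ with $f_i^r\Omega\neq0$.

* If $f_i=[j\to j+1]$ is not a spin node, take the Dirac sea at $j+\frac12$. Exactly one matrix unit of $f_i$ crosses this point, and none of any other generator does.
* For a spin node, take the Majorana sea. The only term of a generator that survives on it is a multiple of $\psi(e_{p+1})\psi(e_p)$ if $p\in\mathbb Z$, and of $\psi(e_{j+1})\psi(e_{j+2})$ if $p=j+\frac12$. Flipping exchanges the two spin nodes.

In each case $f_i\Omega\neq0$, $f_i^2\Omega=0$, and the other generators kill $\Omega$. So we obtain every fundamental weight.

The level of a fundamental weight is its dual Kac label [Ka, §§4.8, 6.1]. These labels are all $1$ in types $A^{(1)}$ and $C^{(1)}$. In types $B^{(1)},D^{(1)},D^{(2)},A^{(2)}$ they are $1$ at spin nodes and $2$ elsewhere. This agrees with §2.2. Finally, weights and levels add over flavours. ∎

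Since the level of a flavour is the same for all frames, the elements $\mathbf c$ of different frames agree.

We record the position of seas relative to the blocks. A *pattern* consists of the following.

* A list of flavours.
* A *Fermi block* $m_a$ for each flavour, whose interval meets $[0,1]$. For a Majorana flavour it is the block containing the mirror.
* A set of *marked* flavours, chosen among the Majorana flavours with $\mathcal K_{m_a}=0$.

There are finitely many patterns of level $k$. For a marked flavour, let $m_a'$ be the first nonzero block above $m_a$.

A pattern splits $\mathcal W=J\mathcal W_+\oplus\mathcal W_0\oplus\mathcal W_+$. Here $\mathcal W_0$ consists of the Fermi blocks and their conjugates. The space $\mathcal W_+$ consists of the $\mathcal K_m$ with $m>m_a$ and, for Dirac flavours, the $\overline{\mathcal K}_m$ with $m<m_a$. For a $\mathrm{Cl}(\mathcal W_0)$-module $\mathcal S$, put
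$$\mathcal F(\mathcal S)=\mathcal S\otimes\textstyle\bigwedge\mathcal W_+,\qquad \mathcal X=\bigotimes_{a\text{ marked}}\mathcal K_{m_a'}\subset\bigwedge\mathcal W_+ .$$
If nothing is marked, $\mathcal X$ is the vacuum line. The space $\mathcal F(\mathcal S)$ is a locally Fock module, in which $f\in\mathcal W_0$ acts by $\psi(f)\otimes(-1)^N$ and $N$ is the particle number.

The subspace $\mathcal S\otimes\mathcal X$ is $\tilde{\mathfrak l}$-invariant and killed by $\mathfrak n^-$. For each $\lambda$ of level $k$ there is a pattern of level $k$ such that
$$V_\lambda\subset\mathcal S\otimes\mathcal X,\qquad \mathcal L_\lambda\subset\mathcal F(\mathcal S)\qquad\text{for every }\mathcal S\neq0. \tag{2}$$
Indeed, take the seas of Lemma 3.2, translated by suitable periods. To a Dirac sea at $j+\frac12$ assign the block of $e_j$. Mark the flipped seas whose mirror block is zero. The remaining sea conditions ask for a vector of $\mathcal S$ killed by a finite-dimensional isotropic subspace of $\mathcal W_0$, and such a vector always exists.

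### 3.3 States of finite energy

For a state $\phi$ of $\mathrm{Cl}(\mathcal W)$, define $0\le\gamma\le1$ by $\langle f,\gamma f\rangle=\phi(\psi(f)\psi(f)^*)$. Put
$$e_{\mu,\varepsilon}(\phi)=\operatorname{tr}\big(\gamma\,(h_\mu-\varepsilon)_+\big)\in[0,\infty],\qquad e_\mu=e_{\mu,0}=\sup_{\varepsilon>0}e_{\mu,\varepsilon}.$$
This is affine in $\phi$. Computed in an orthonormal basis of vectors of bounded spectrum, it is a sum of nonnegative continuous functions of $(\mu,\phi)$. So it is jointly lower semicontinuous.

**Lemma 3.3.**

1. If $e_{\mu,\varepsilon}(\phi)<\infty$, the GNS representation $(\sigma,\Omega_\phi)$ is locally Fock. For $g\in\mathbb F$, the number $\omega_\phi(g)=\langle\Omega_\phi,\Gamma_\sigma(g)\Omega_\phi\rangle$ is affine in $\phi$. It is weak\* continuous on sets where $\mu$ and $e_{\mu,\varepsilon}(\phi)$ are bounded.
2. If $e_\mu(\phi)<\infty$, then $\sigma$ has a Hamiltonian $\mathbf H\geq 0$ whose expectation in every vector state equals $e_\mu$ of that state.

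*Proof.* (1) For $r>\varepsilon$, the expected number of particles in the modes $h_\mu>r$ is at most $e_{\mu,\varepsilon}(\phi)/(r-\varepsilon)$. Hence $\sigma$ is a multiple of the Fock representation on those modes [BR, Thm. 5.2.14], and is locally Fock.

Let $g\in\mathbb F_{\mathcal E}$. Choose a $J$-invariant span $\mathcal Z$ of finitely many basis vectors of $\mathcal W_{\mathcal E}$ such that all the others have $|h_\mu|>r$, for all $\mu$ considered. Let $q$ be the vacuum projection for these other basis vectors. Then $q\Gamma_\sigma(g)q=q\sigma(b)$ for a contraction $b\in\mathrm{Cl}(\mathcal Z)$ that is independent of $\sigma$ and commutes with $q$. Therefore
$$|\omega_\phi(g)-\phi(b)|\le3\|(1-q)\Omega_\phi\|\le3\big(e_{\mu,\varepsilon}(\phi)/(r-\varepsilon)\big)^{1/2}.$$
Let $r\to\infty$.

(2) Now $\sigma$ is Fock on the modes $h_\mu>r$ for every $r>0$. Let $\mathbf H_r\ge0$ be the second quantisation of $h_\mu$ on these modes. These operators commute and increase as $r\downarrow0$. Their expectations in any vector state increase to $e_\mu$.

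Since $|e^{is}-1|^2\le2|s|$, the vectors $e^{it\mathbf H_r}\Omega_\phi$ converge locally uniformly in $t$. So do the vectors $e^{it\mathbf H_r}\sigma(a)\Omega_\phi$, because the implemented automorphisms converge. The limit is the required group $e^{it\mathbf H}$. ∎

## 4. The energy estimate

Fix a central Lie extension of $G\rtimes\mathbb R$, and map $\tilde{\mathfrak s}$ canonically to $\tilde{\mathfrak g}_{\mathbb C}$. If $1/\delta$ is an even integer, let $\Theta_\delta=(\frac12+\mathbb Z)\delta$, with $I_m$ centred at $m\delta$.

**Lemma 4.1.** The action of $\mathbb R$ on $\tilde{\mathfrak g}$ is polynomially bounded. For every cut set, elements of $\mathfrak n^+$ have Arveson spectrum in $[0,\infty)$. For $\Theta_\delta$, elements of degree $d\geq3$ have spectrum in $[(d-1)\delta,\infty)$.

*Proof.* Let $y\in\tilde{\mathfrak g}_{\mathbb C}$ have image $x\in\mathfrak g_{\mathbb C}$. The derivative of the orbit of $y$ is a continuous linear function of $\alpha_t x$, and $\alpha$ is equicontinuous on $\mathfrak g$. So the action grows at most linearly, and $\operatorname{Spec}y\subset\operatorname{Spec}x\cup\{0\}$.

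An operator from $\mathcal K_m$ to $\mathcal K_{m'}$ has spectrum in $\overline{I_{m'}-I_m}$. This proves the second claim. For $\Theta_\delta$ it gives $\operatorname{Spec}x\subset[(d-1)\delta,(d+1)\delta]$ in degree $d$.

It remains to exclude $0$ when $d\geq3$. Since $\tilde{\mathfrak s}$ is perfect, $y$ is a sum of brackets of homogeneous elements with degrees adding to $d$. Each bracket is a continuous bilinear function of the images in $\mathfrak g_{\mathbb C}$. Hence $\operatorname{Spec}y\subset[(d-2)\delta,(d+2)\delta]$. ∎

**Proposition 4.2.** Let $\pi$ have positive energy and level $k$. Let $v$ be a unit vector with spectral support in $[0,R]$, and put $\omega(g)=\langle v,\pi(g)v\rangle$. Let $\varepsilon>0$. On any finite subset of $\mathbb F$, the function $\omega$ is a convex combination of functions $\omega_\phi$. Here each $\phi$ is a state of a level $k$ field with Fermi levels in $[0,1]$, and
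$$e_{\mu,\varepsilon}(\phi)\le4R+k .$$
If $\operatorname{Spec}h=\mathbb R$, the bound is $4R$.

*Proof.* Take $\Theta_\delta$ with $25k\delta\le\min(\varepsilon,1)$, and a frame $\mathcal E$ such that $\mathbb F_{\mathcal E}$ contains the finite set. Write $v=\sum v_\lambda$ according to (1).

Fix $\lambda$ with $v_\lambda\neq0$. Embed $\mathcal L_\lambda$ as in (2), and put $\mu_a=m_a\delta$. The normalised vector $v_\lambda\in\mathcal F(\mathcal S)\otimes M_\lambda$ defines a state $\phi_\lambda$. On $\mathbb F_{\mathcal E}$ we have $\omega=\sum\|v_\lambda\|^2\omega_{\phi_\lambda}$. We bound the energy of $\phi_\lambda$.

*A comparison operator.* Call an edge $\{m,m+1\}$ *bad* if it lies in $[m^*-2,m^*+2]$, where $m^*$ is a $\Lambda$-image of some $m_a$ or $m_a'$. There are at most $12k$ bad edges per period. Let $F:\mathbb Z\to\mathbb R$ have increment $0$ on bad edges and $\delta$ on the others. Then
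$$|F(m)-F(m_a)|\ge(1-12k\delta)\,\delta|m-m_a|-12k\delta .$$
On $\mathcal K_m$ this gives $2|F(m)-F(m_a)|\ge|h-\mu_a|-\varepsilon$.

Let $D$ be the second quantisation on $\bigwedge\mathcal W_+$ of the operator equal to $|F(m)-F(m_a)|$ on block $m$ of flavour $a$. Then
$$e_{\mu,\varepsilon}(\phi_\lambda)\le2\phi_\lambda(D).\tag{3}$$
On $\mathcal S\otimes\mathcal X$, the operator $D$ is a constant $D_0\le k/2$. If $\operatorname{Spec}h=\mathbb R$, nothing is marked and $D_0=0$.

The increments of $F$ are $\Lambda$-invariant, so $\operatorname{ad}D$ defines a second grading on $\mathfrak n^+_{\mathcal E}$. A matrix unit from block $m$ to block $m'$ has $D$-degree $F(m')-F(m)$.

*A spanning set.* Choose a basis of $\mathfrak n^+_{\mathcal E}$ that is homogeneous for both gradings, using elements $[j\to j']$ in degrees $1$ and $2$.

Consider such an element, going from block $m$ to block $m+d$ with $d\le2$. If $[m,m+d]$ contains a $\Lambda$-image of some $m_a$ or $m_a'$, its $D$-degree is zero. Otherwise each of its terms acts within a completely filled or a completely empty region, so it kills $\mathcal S\otimes\mathcal X$.

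In the Poincaré–Birkhoff–Witt ordering, put the elements that kill $\mathcal S\otimes\mathcal X$ on the right. It follows that $\mathcal L_\lambda$ is the closed span of vectors
$$x_1\cdots x_sw,\qquad w\in V_\lambda,$$
in which every factor of degree $d_i\le2$ has $D$-degree zero.

Put $\kappa=\sum_{d_i\ge3}(d_i-1)\delta$. The displayed vector is an eigenvector of $D$, with eigenvalue at most
$$D_0+\sum_{d_i\geq3}d_i\delta\le D_0+2\kappa .$$

*Positivity.* Suppose the eigenvalue exceeds $D_0+2R$. Choose $R<R'<\kappa$. By Lemma 4.1, (F2) and $H\geq0$, the operator $x_s^*\cdots x_1^*$ kills every smooth vector of energy less than $R'$. The vector $v$ is a limit of such vectors. So it is orthogonal to $x_1\cdots x_sw\otimes M_\lambda$.

Thus $v_\lambda$ lies in the spectral subspace $D\le D_0+2R$. Now (3) gives the bound. ∎

## 5. Proof of Theorem A

We state the compactness argument in a form that also serves for Theorem C. In it, $\mathbb F$ may be replaced by $\bigcup\mathbb F_{\mathcal E}$ for any directed family of frames with $\bigcup\mathfrak s_{\mathcal E}$ dense. Fields with the same list of flavours are topologised by their Fermi levels.

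**Proposition 5.1.** Let $\pi$ be an irreducible positive energy representation. Let $v$ be a unit vector of bounded energy, and put $\omega(g)=\langle v,\pi(g)v\rangle$. Let $M$ be a compact set of level $k$ fields and $R'\ge0$. Suppose that, for every $\varepsilon>0$ and on every finite subset of $\mathbb F$, the function $\omega$ is a convex combination of functions $\omega_\phi$ with $\mu\in M$ and $e_{\mu,\varepsilon}(\phi)\le R'$.

Then there are $\mu\in M$ and a pure state $\phi$ with $e_\mu(\phi)\le R'$ whose GNS representation $\sigma$ has positive energy. Moreover, $\Pi_\sigma$ exists, is smooth, and contains $\pi$ with $v=\Omega_\phi$.

*Proof.* **A state extending $\omega$.** The set
$$Z_\varepsilon=\{(\mu,\phi):\mu\in M,\ e_{\mu,\varepsilon}(\phi)\le R'\}$$
is compact. By Lemma 3.3, its image under $\phi\mapsto\omega_\phi$ is a compact set of normalised positive definite functions on $\mathbb F$. By hypothesis, $\omega$ lies in the closed convex hull of this image.

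Since $\pi$ is irreducible on $\mathbb F$, the function $\omega$ is extreme. By Milman's converse to the Krein–Milman theorem, it lies in the image itself. The nonempty compact sets $\{(\mu,\phi)\in Z_\varepsilon:\omega_\phi=\omega\}$ decrease as $\varepsilon\downarrow0$. A point of their intersection satisfies $e_\mu(\phi)\le R'$.

**A pure state.** Fix this $\mu$. Minimise $e_\mu$ among the states of finite energy with $\omega_\phi=\omega$. The minimisers form a nonempty compact convex set. It is a face of the state space: if $\frac12(\phi_1+\phi_2)$ is a minimiser, then both $\phi_i$ have finite energy, both extend $\omega$ by extremality, and so both are minimisers.

Choose a pure minimiser $\phi$. Its GNS representation $\sigma$ is irreducible, and has a Hamiltonian $\mathbf H\ge0$ by Lemma 3.3. Since $\omega_\phi=\omega$, we may regard $\mathcal H$ as an $\mathbb F$-subrepresentation of $\Gamma_\sigma$, with $v=\Omega_\phi$.

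**Implementing $G$.** For $g\in\tilde G$, $a\in\mathrm{Cl}(\mathcal W)$ and $w\in\mathcal H$, set
$$\Pi(g)\,\sigma(a)w=\sigma(g\cdot a)\,\pi(g)w .\tag{4}$$
This preserves inner products when $g$ comes from $\mathbb F$. By density and continuity it does so for all $g$. Hence $\Pi$ is a unitary representation implementing the action of $G$.

The operators $e^{it\mathbf H}\Pi(g)e^{-it\mathbf H}$ and $\Pi(\alpha_tg)$ implement the same automorphism, so they differ by a continuous character of $G$. That character is trivial, because the root $SU(2)$'s generate a dense subgroup.

**Invariance of $\mathcal H$ under $\mathbb R$.** It follows that $e^{it\mathbf H}$ preserves the $\pi$-isotypic component $\mathcal H\otimes\mathcal M$ of $\Pi$. On it, $\mathbf H=H\otimes1+1\otimes B$ with $B\geq0$. Write $\Omega_\phi=v\otimes u_0$.

For each unit vector $u\in\mathcal M$, the state of $v\otimes u$ has energy $\langle v,Hv\rangle+\langle u,Bu\rangle$ and extends $\omega$. By minimality, $u_0$ minimises the form of $B$, so it is an eigenvector. Thus $\mathcal H\otimes u_0$ is invariant, and $\mathbf H$ restricts to $H$ plus a constant.

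Finally, by (4), the vectors $\psi(f_1)\cdots\psi(f_r)w$ with $f_i$ and $w$ smooth are smooth for $G\rtimes\mathbb R$. They span a dense subspace. ∎

Propositions 4.2 and 5.1 embed every irreducible positive energy representation in some $\Pi_\sigma$. Conversely, a subrepresentation of a smooth $\Pi_\sigma$ is smooth and has positive energy. By Schur's lemma $\Pi_\sigma$ agrees projectively with $\Gamma_\sigma$, so its level is $k$. This proves Theorem A. ∎

## 6. Proof of Theorem B

### 6.1 The datum determines the representation

The space $V=V_\Theta(\pi)$ is the intersection, over all frames, of the spaces $\bigoplus V_\lambda\otimes M_\lambda$ in (1). The group $L\rtimes\mathbb R$ preserves the grading of $\tilde{\mathfrak s}$, so it preserves $V$. Projections of smooth vectors onto $V$ are smooth for this group. The condition on coroots follows from $\mathfrak{sl}_2$-theory. Hence $V$ is a datum.

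The subrepresentation generated by $V$ is invariant under the commutant. So if $\pi$ is factorial and $V\ne0$, then $V$ generates $\mathcal H$.

Let $g\in\mathbb F_{\mathcal E}$. The modules $V_\lambda$ of level $k$ are finitely many, simple and pairwise inequivalent. So a single element $b(g)\in U(\tilde{\mathfrak l}_{\mathcal E})$ acts on each $V_\lambda$ as the compression of $g$ from $\mathcal L_\lambda$. Therefore
$$\langle w',\pi(g)w\rangle=\langle w',\rho(b(g))w\rangle\qquad(w,w'\in V),\tag{5}$$
with $b(g)$ independent of $\pi$.

By (5), every unitary intertwiner of data extends uniquely to the representations they generate. This proves injectivity and the isomorphism of commutants.

Formula (5) holds for any representation of $\mathbb F$ of the form (1). It also shows that a closed, generating, $\tilde{\mathfrak l}$-invariant subspace of $V_\Theta$ equals $V_\Theta$.

### 6.2 Every datum occurs

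Let $(\rho,V)$ be a factorial level $k$ datum, with Hamiltonian $H_\rho$. By the Borchers–Arveson theorem and density, $\rho(\tilde{\mathfrak l})''$ is a factor. For each frame, the coroot condition makes $V$ a Hilbert sum of modules $V_\lambda$ with $\lambda$ dominant integral of level $k$.

**Step 1: embedding $V$.** Form the C\*-algebra
$$\mathcal A=\bigoplus_{\text{patterns of level }k}\ \mathrm{Cl}(\mathcal W_0)\otimes\bigotimes_{a\text{ marked}}\big(\mathbb C1+\mathrm{Compacts}(\mathcal K_{m_a'})\big).$$
The action of $\tilde{\mathfrak l}$ on the spaces $\mathcal S\otimes\mathcal X$ comes from a $*$-homomorphism $U(\tilde{\mathfrak l})\to\mathcal A$. Let $\mathcal B$ be the closure of its image. This is an inductive limit of finite-dimensional C\*-algebras, so it is nuclear. By (2), $\rho$ factors through $\mathcal B$.

We use a standard device for extending factor representations (cf. [AB]). The algebra $\mathcal B\otimes_{\min}\rho(\mathcal B)'$ acts irreducibly on $V$. Extend this to an irreducible representation of $\mathcal A\otimes_{\min}\rho(\mathcal B)'$ on a larger space. Its restriction to $\mathcal A$ is factorial and generated by $V$, and so lives on one summand.

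Each unitised algebra of compact operators acts either by a multiple of its identity representation or through its quotient $\mathbb C$. The second alternative amounts to unmarking that flavour. So, for some pattern,
$$V\subset\mathcal S\otimes\mathcal X ,$$
where $\mathcal S$ is a factor representation of $\mathrm{Cl}(\mathcal W_0)$.

As in (4), density extends $\rho|_L$ to a projective representation on $\mathcal S\otimes\mathcal X$ that lies in $\mathcal A''$ and implements the action of $L$. It has the form $\rho_0(l)\otimes l$, where $\rho_0(l)\in\mathrm{Cl}(\mathcal W_0)''$ implements $l$.

Let $\sigma$ be the factor representation of $\mathrm{Cl}(\mathcal W)$ on $\mathcal F(\mathcal S)$. Let $\mathcal H$ be the closed span of $\Gamma_\sigma(\mathbb F)V$. By §6.1, its space $V_\Theta$ is $V$.

**Step 2: implementing $G$.** Let $P_0,P_+$ be the projections onto $\mathcal W_0,\mathcal W_+$. The Fourier coefficients of $g-1$, for $g\in G$, decrease rapidly in Hilbert–Schmidt norm. So $G$ maps smoothly into the Banach–Lie group of unitaries $g$ that commute with $J$ and for which $(g-1)P_0$ and $[g,P_+]$ are Hilbert–Schmidt.

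Near the identity, the inverse function theorem gives a smooth factorisation
$$g=e^y g_0g_1 .$$
Here $g_0$ acts on $\mathcal W_0$, and $g_1$ lies in the restricted orthogonal group of $\mathcal W_0^\perp$. The operator $y$ is skew-adjoint, Hilbert–Schmidt, and exchanges $\mathcal W_0$ with $\mathcal W_0^\perp$.

The operator $P_0e^yP_0$ is positive, so $g_0$ is the unitary part of $P_0gP_0$. Hence $g_0$ is induced by the element $l(g)\in L$ formed by the unitary parts of the diagonal blocks of $g$. This element depends smoothly on $g$, and $\rho_0(l(g))$ implements $g_0$.

The spin representation implements $g_1$. Its normal form is $\Gamma(g_1)=c\,e^{Z}\bigwedge(a)\,e^{Z'}$, where $Z$ creates and $Z'$ annihilates pairs with Hilbert–Schmidt kernels, and all ingredients are smooth in $g_1$. Since $2^Ne^Z=e^{4Z}2^N$, the operator $2^N\Gamma(g_1)$, restricted to at most $k$ particles, is norm smooth near the identity.

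To implement $e^y$, take an orthonormal basis $(w_i)$ of $\mathcal W_+$ and put
$$Y=\sum_i\psi(y^*w_i)\psi(w_i)^*,\qquad \Gamma(y)=Y^*-Y .$$
Then $[\Gamma(y),\psi(f)]=\psi(yf)$. By Cauchy–Schwarz,
$$\|Y\Psi\|\le\sum_i\|y^*w_i\|\,\|\psi(w_i)^*\Psi\|\le\|y\|_2\,\|N^{1/2}\Psi\| .$$
Hence, on vectors with at most $r$ particles,
$$\frac{\|\Gamma(y)^j\|}{j!}\le\frac{(2\|y\|_2)^j}{j!}\sqrt{\frac{(r+j)!}{r!}}\le\frac{(2\|y\|_2)^j\,2^{(r+j)/2}}{\sqrt{j!}} .$$
By Nelson's theorem, $e^{\Gamma(y)}$ is a unitary in $\sigma(\mathrm{Cl}(\mathcal W))''$, and it implements $e^y$. The same estimate shows that $y\mapsto e^{\Gamma(y)}2^{-N}$ is norm analytic.

Since $G$ is connected, every $g\in G$ has an implementer in the factor $\sigma(\mathrm{Cl}(\mathcal W))''$. It is unique up to a phase. The implementers form a projective representation $\Pi$ extending $\Gamma_\sigma$.

For a smooth vector $w$ of $\rho$ and $g$ near $1$, we have, up to a phase,
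$$\Pi(g)e^{itH_\rho}w=\big(e^{\Gamma(y)}2^{-N}\big)\big(2^N\Gamma(g_1)\big)\big(1\otimes l(g)^{-1}\big)\,\rho(l(g))e^{itH_\rho}w .\tag{6}$$
The right side is smooth in $(g,t)$. In particular $\Pi$ is continuous on the subspace generated by $V$, and by density that subspace is $\mathcal H$.

**Step 3: the dynamics.** By covariance of $\rho$ and (5), $e^{itH_\rho}$ extends uniquely to a unitary $U_t$ on $\mathcal H$ implementing $\alpha_t$ on $\mathbb F$. By density, $\Pi$ and $U$ form a projective representation $\pi$ of $G\rtimes\mathbb R$.

By (6), the rays of smooth vectors of $\rho$ are smooth for $\pi$. These vectors form a linear subspace that generates $\mathcal H$. So $\pi$ is smooth [JN1, §§4–5].

The vectors $x_1\cdots x_sw$, with $x_i\in\mathfrak n^+$ and $w\in V$ smooth, are total in $\mathcal H$. By Lemma 4.1 and (F2), their energy is at least $\inf\operatorname{Spec}H_\rho$. Thus $\pi$ has positive energy and datum $\rho$. It is factorial by §6.1. This proves part 1.

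### 6.3 Proof of part 2

Let $\pi\subset\Pi_\sigma$ be as in Theorem A, and let $\Theta$ avoid the Fermi levels. Take as Fermi blocks the blocks containing them. Then $h_\mu\ge\eta>0$ on $\mathcal W_+$ for some $\eta$. Vectors with energy close enough to $\inf\operatorname{Spec}\mathbf H$ are therefore killed by $\psi(J\mathcal W_+)$. Since $\sigma$ is irreducible, it is of the form $\mathcal F(\mathcal S)$.

Grade $\mathcal F(\mathcal S)=\bigoplus_{d\ge0}\mathcal F_d$ by the sum of the block distances $|m-m_a|$ of all particles. Elements of $\mathfrak n^-$ lower this degree. Let $Q$ be the projection onto $\mathcal H$, which commutes with $\Gamma_\sigma$. If $d$ is minimal with $Q\mathcal F_d\ne0$, then
$$0\neq Q\mathcal F_d\subset V_\Theta(\pi).\tag{7}$$

If $\Theta$ is disjoint from $\operatorname{Spec}h$, it can be moved off the Fermi levels without changing any block. This finishes the proof of Theorem B. ∎

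## 7. Proof of Theorem C

**Part 1.** After scaling, the open set in the definition of semiboundedness contains an element lying over $\pm(\partial_t+\xi)$ with $\xi\in\mathfrak g$. Passing to the dual changes the sign. Solve $u'=u\xi$ with $u(0)=1$. Multiplication by $u$ turns $\partial_t+\xi$ into $\partial_t$ and $T$ into $u(2\pi)T$.

**Part 2, sufficiency.** Suppose no Fermi level lies in $\operatorname{Spec}_{\rm ess}h$. Then $\ker h_\mu$ is finite-dimensional, and the rest of the spectrum of $h_\mu$ is bounded away from $0$. So $N\le c\,\mathbf H$ in the Fock representation.

The group $G\rtimes\mathbb R$ acts smoothly through the spin representation. The normal ordered generator of $\xi\in\mathfrak g$ is form bounded by $p(\xi)(N+1)$, for a continuous seminorm $p$. Hence $\Pi_\sigma$ and its subrepresentations are stable.

**Part 2, necessity.** Let $\pi$ be irreducible and stable. Assume first that $h$ is diagonalisable. Use frames spanned by eigenvectors $e_j$, with nondecreasing eigenvalues $\epsilon_j$. In (1) we then have
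$$H=\bigoplus_\lambda(H_\lambda\otimes1+1\otimes B_\lambda),$$
where $H_\lambda\ge0$ kills the highest weight vector and $B_\lambda\geq0$.

Fix a unit vector $v$ of energy at most $1$, and consider $\lambda$ with $v_\lambda\ne0$. There is a unit highest weight vector $w\in\mathcal L_\lambda\otimes M_\lambda$ of energy at most $1$.

Realise $\lambda$ by seas at positions $p_a$. Choose $s_a$ with $\epsilon_j\le s_a$ for $j<p_a$ and $\epsilon_j\geq s_a$ for $j>p_a$. For a Majorana flavour take $s_a$ to be the mirror.

Lift constant loops to $\tilde{\mathfrak g}_{\mathbb C}$ by a continuous linear splitting. Stability gives a constant $c_1$ such that
$$\pm d\pi(\xi)\le c_1\|\xi\|_2\,(H+1)\tag{8}$$
for all self-adjoint constant loops $\xi$. Fix an integer $r>\max(9c_1^2,4)$, and put $\eta=1/r$.

*Claim.* On at least one side of $p_a$, fewer than $5r$ indices satisfy $|\epsilon_j-s_a|\le\eta$.

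Suppose not. Each $\Lambda$-orbit contains at most two such indices, and at most one such index is fixed by a reflection. So we can choose $r$ pairs $j<p_a<j'$ among them, not adjacent to $p_a$, with all $2r$ indices in distinct free orbits.

The elements $[j\to j']$ and their adjoints generate $r$ commuting copies of $\mathfrak{sl}_2$. None of the $[j\to j']$ kills $w$, because each moves a particle out of the sea $a$. Applying all of them to $w$ gives a nonzero vector $w'$ of energy at most $1+2r\eta=3$.

The sum of the $r$ coroots projects to a constant loop of Hilbert–Schmidt norm at most $2\sqrt r$. It commutes with $H$, and its eigenvalues on $w$ and $w'$ differ by $2r$. By (8), $2r\le 2c_1\sqrt r\,(2+4)$, that is, $r\le36c_1^2$. We enlarge the fixed integer $r$, if necessary, so that $r>36c_1^2$. This gives a contradiction and proves the claim, with $r$ independent of the frame and of $\lambda$.

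For a Dirac flavour, put $\mu_a=s_a\pm\eta/2$, on a side given by the claim. For a Majorana flavour the claim holds on both sides by symmetry, and we put $\mu_a=s_a$. In either case, fewer than $10r$ of the $\epsilon_j$ lie at distance less than $\eta/2$ from $\mu_a$.

The set $\operatorname{Spec}_{\rm ess}h$ is compact modulo $\mathbb Z$. So for all large frames, each of its points has at least $10r$ of the $\epsilon_j$ at distance less than $\eta/4$. For such frames,
$$\operatorname{dist}(\mu_a,\operatorname{Spec}_{\rm ess}h)\ge\eta/4 .\tag{9}$$

Realise the joint sea in a Fock representation for $h_\mu$, with no particles outside the frame. It is an eigenvector of $\mathbf H$. Each Dirac flavour contributes at most $5r\eta/2$ to the eigenvalue, and each Majorana flavour at most $\frac12$. So on $\mathcal L_\lambda$, the operator $\mathbf H$ equals $H_\lambda$ plus a constant that is at most $3k$. The state defined by $v_\lambda$ therefore has $e_\mu\le3k+1$.

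Apply Proposition 5.1 to the compact set of fields that satisfy (9) and have Fermi levels in $[0,1]$. We obtain $\pi\subset\Pi_\sigma$. As in §6.3, the spectral gap forces $\sigma$ to be a Fock representation.

Now let $h$ be arbitrary. Apply the Weyl–von Neumann theorem to $h$ on its spectral subspace for $[0,1)$ in case (A), and for $(0,\frac12)$ otherwise. Extend the perturbation using $z$ and $C$. This gives a diagonalisable $h'=h+b$ with $ib\in\mathfrak g$ arbitrarily small and with the same essential spectrum.

The representation $\pi$ is stable for $h'$. By the gauge transformation of part 1 and the case just treated, $\pi\subset\Pi_\sigma$ with $\sigma$ Fock for some $h'_\mu$.

Choose a smooth step function $\chi$ that changes from $0$ to $1$ in a common spectral gap of $h_\mu$ and $h'_\mu$ just above $0$. The difference $\chi(h_\mu)-\chi(h'_\mu)$ vanishes on all but finitely many of the spectral subspaces used to construct $b$. It is Hilbert–Schmidt on each of them, because $\chi$ is Lipschitz. By the Shale–Stinespring criterion, $\sigma$ is also Fock for $h_\mu$.

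For the last assertion of part 2, place the cuts so close to the Fermi levels that the Fermi blocks are finite-dimensional. Then $L$ acts norm continuously on each $\mathcal F_d$. By (7) and irreducibility, $V_\Theta(\pi)$ is equivalent to a subrepresentation of one of them.

**Part 3.** The gauge transformation in part 1 preserves the essential spectrum. If $\operatorname{Spec}T=\mathbb T$, then $\operatorname{Spec}_{\rm ess}h=\mathbb R$, and part 2 allows no flavours. Otherwise, take one Dirac flavour with Fermi level outside $\operatorname{Spec}h$. Its vacuum is the unique ground state, so it generates an irreducible stable representation. ∎

## 8. Proof of Corollary D

**Part 1.** Take $\Theta=\Lambda\cdot\frac14$. Then $L=K_0$, and $\mathbb R$ acts trivially on it. The algebra $\tilde{\mathfrak l}$ is the direct sum of $\mathbb C\mathbf c$ and a union of finite-dimensional simple Lie algebras. So the lift in a datum is unique, and the Hamiltonian of a factorial datum is scalar.

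The coroots of negative degree are $\check\alpha+\frac{2m}{(\alpha,\alpha)}\mathbf c$ with $m\geq1$, where long roots have squared length $2$. The coroot of a short root is a sum of two coroots of long roots. So the level condition says exactly that $\|\rho(\check\alpha)\|\le k$ for long roots $\alpha$. Theorem B gives the bijection.

For type II examples we follow Boyer [Bo]. Take one flavour of level $1$ with Fermi level $0$. Let $K_0$ act by the spin representation on the tracial GNS space $\bigwedge\mathcal W_0$ of $\mathrm{Cl}(\mathcal W_0)$. This projective representation is smooth and has spins at most $\frac12$.

The von Neumann algebra it generates is finite and infinite-dimensional. A central element gives a vector of $\bigwedge\mathcal W_0$ fixed by the natural action of $K_0$, so it is scalar. Hence the algebra is a II$_1$ factor. This is a datum of every level $k\ge1$, and Theorem B preserves its commutant.

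**Part 2.** Apply Propositions 4.2 and 5.1 to a ground state, with $R=R'=0$. The resulting state has $e_\mu=0$. Since $\ker h_\mu=0$, it is the Fock vacuum. Conversely, the vacuum of any field is its unique ground state, so it generates an irreducible positive energy representation.

It remains to recover the field from this representation. Put
$$\nu=\sum_a c_a\sum_{\gamma\in\Lambda}\delta_{\gamma\mu_a},$$
where $c_a=1$ for Dirac flavours and $c_a=\frac12$ for Majorana flavours. Take generic $s<s'$, and unit vectors $e_j,e_{j'}$ with spectrum close to $s,s'$. Count the matrix units of $[j\to j']$ that cross a Fermi level. This shows that the corresponding coroot acts on the vacuum by $\nu((s,s'))$. So the representation determines $\nu$.

Dirac flavours with $\Lambda$-equivalent Fermi levels are isomorphic through $z$ and $C$. A Dirac flavour at an orthogonal mirror is a sum of two Majorana flavours. Hence $\nu$ determines the field.

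Finally, in case (A) assign to each flavour the eigenvalue $e^{2\pi i\mu_a}$. In cases (R) and (H), assign $e^{\pm2\pi i\mu_a}$ to each Dirac flavour and $e^{2\pi i\mu_a}=\pm1$ to each Majorana flavour. This identifies the level $k$ fields with the conjugacy classes of $U(k)$, $O(k)$ and $Sp(k)$ respectively. ∎
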